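\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\bs}[1]{{\boldsymbol #1}}
\newcommand{\tv}[1]{\big\Vert #1 \big\Vert_{\rm TV}}
\newcommand{\head}[1]{\par\smallskip\noindent{\bf #1}}

\title[Finite-dimensional distributions of metastable chains]
{Metastable Markov chains: a short proof of the convergence of the
finite-dimensional distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Landim, Loulakis and Mourragui gave a criterion under which the
convergence of the trace of a metastable Markov chain implies the
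convergence of the finite-dimensional distributions of its order
parameter. We derive it from a single estimate, obtained by averaging
the Markov property over a window of deterministic times. The same
idea shows that their criterion is necessary, and proves their theorem
on the convergence of the state under fewer hypotheses.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The metastable behavior of a Markov chain can be established through
large deviations \cite{ov}, potential theory \cite{bh}, martingale
problems \cite{bl, l} or resolvent equations \cite{lms, kl2}. The last
two methods yield a limit theorem for a modified trajectory, from which
the excursions outside the wells have been erased. Landim, Loulakis and
Mourragui \cite{llm} found a criterion which transfers this limit
theorem to the finite-dimensional distributions of the unmodified
trajectory. The purpose of this note is to give a simpler proof of
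their result. We begin with the setting, which is theirs.

\head{The wells.} For $N\ge 1$, let $\xi^N(t)$ be an irreducible,
continuous-time Markov chain with right-continuous paths on a finite
set $E_N$. We suppose that it has already been speeded up by the
metastable time-scale. We write $\bb P_\eta$, $\bb E_\eta$ for
probability and expectation when the chain starts from $\eta$.

Fix $S=\{1,\dots,\mathfrak n\}$, and split $E_N$ into non-empty wells
$\ms E^x_N$, $x\in S$, and a remainder $\Delta_N$. Put
\[
\ms E_N \;=\; \bigcup_{x\in S}\ms E^x_N\;, \qquad
X_N(t) \;=\; \sum_{x\in S} x\,\mathbf 1\{\xi^N(t)\in\ms E^x_N\}\;.
\]
The order parameter $X_N(t)$ is thus the label of the current well,
and it equals $0$ when the chain is in $\Delta_N$.

\head{Trace process.} The time spent in the wells, its generalized
inverse, and the trace of $X_N$ on $S$ are
\begin{gather*}
T_N(t) \;=\; \int_0^t \mathbf 1\{\xi^N(s)\in\ms E_N\}\,ds\;, \qquad
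S_N(t) \;=\; \sup\{s\ge 0: T_N(s)\le t\}\;, \\
X^T_N(t) \;=\; X_N(S_N(t))\;.
\end{gather*}
If $\xi^N(t)\in\ms E_N$, right-continuity gives $T_N(s)>T_N(t)$ for all
$s>t$, so that $S_N(T_N(t))=t$. Hence
\begin{equation}
\label{clock}
X_N(t) \;=\; X^T_N(T_N(t)) \quad\text{whenever}\quad
\xi^N(t)\notin\Delta_N\;.
\end{equation}

\head{Metastability.} Let $\bs X(t)$ be a continuous-time Markov chain
on $S$, and let $\bs P_x$ be its law when it starts from $x$. The
following formulation of metastability is due to Beltr\'an and Landim
\cite{bl}.

\begin{enumerate}
\item[({\bf H1})] For every $x\in S$ and every sequence
$\eta^N\in\ms E^x_N$, the law of $X^T_N$ under $\bb P_{\eta^N}$
converges weakly to $\bs P_x$ on the Skorohod space $D(\bb R_+,S)$.

\item[({\bf H2})] For every $t>0$, $\lim_{N\to\infty} a_N(t)=0$, where
\[
a_N(t) \;=\; \max_{\eta\in\ms E_N}\bb E_\eta[\,t-T_N(t)\,]
\;=\; \max_{\eta\in\ms E_N}\int_0^t
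\bb P_\eta[\xi^N(s)\in\Delta_N]\,ds\;.
\]
\end{enumerate}

\head{From the trace to the chain.} The main result of \cite{llm},
Proposition \ref{p1} below, deduces the convergence of the
finite-dimensional distributions of $X_N$ from (H1), (H2) and a
short-time condition; see also the review \cite{l}. The proof in
\cite{llm} bounds $\bb P_\eta[X^T_N(t-3\delta)=y]$ by
$\bb P_\eta[X_N(t)=y]$ plus three errors. It needs an estimate on
$S_N$, the strong Markov property at the first visit to $\ms E^y_N$
after time $t-3\delta$, and a uniform bound on the probability of
changing wells quickly. A comparison of total masses then turns the
inequality into a limit. The argument is written for one time, and the
extension to several times is left to the reader.

We start instead from \eqref{clock}. In view of this identity there is
no need to follow which well the chain is in: it is enough to know that
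it is in \emph{some} well at time $t$. Condition (H2) says so for most
times, and the Markov property carries the information from most
earlier times to the given one. No stopping time and no estimate on
the passage between wells is required, and any number of times is
treated at once.

The comparison of a metastable trajectory with its trace by a time
change goes back to \cite{bl}, and the passage to the limit at random
times is a classical device \cite[Section 14]{b}. What we add is the
estimate \eqref{key}, which allows them to be applied to $X_N$.

\section{Notation and Results}
\label{sec2}

\head{Convergence of the finite-dimensional distributions.} For
$\delta>0$, let
\[
b_N(\delta) \;=\; \max_{\eta\in\ms E_N}\,
\sup_{2\delta\le s\le 3\delta}\bb P_\eta[\xi^N(s)\in\Delta_N]\;.
\]
The next statement is \cite[Proposition 2.1]{llm}.

\begin{proposition}
\label{p1}
Assume {\rm (H1)}, {\rm (H2)} and
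\begin{equation}
\label{short}
\lim_{\delta\to0}\,\limsup_{N\to\infty}\, b_N(\delta) \;=\; 0\;.
\end{equation}
Let $x\in S$, $\eta^N\in\ms E^x_N$ and $t_1,\dots,t_k\ge0$. Then the
law of $(X_N(t_1),\dots,X_N(t_k))$ under $\bb P_{\eta^N}$ converges to
the law of $(\bs X(t_1),\dots,\bs X(t_k))$ under $\bs P_x$.
\end{proposition}

\head{Convergence of the states.} The second result of \cite{llm}
describes the law of $\xi^N(t)$ itself. Statements of this kind lead to
sharp asymptotics for mixing times \cite{kl1}.

Let $\mu_N$ be the stationary law of $\xi^N$, and let
$\mu^y_N=\mu_N(\,\cdot\,|\,\ms E^y_N)$. Write $Q^N_t$ for the transition
kernel of $\xi^N$, and $Q^{N,y}_t$ for the kernel of the reflected
chain, in which the jumps out of $\ms E^y_N$ are suppressed. For a
signed measure $\nu$, put $\tv{\nu}=\frac12\sum_\eta|\nu(\eta)|$. Markov
kernels contract this norm. Finally, let $H_{\ms A}$ be the hitting
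time of $\ms A\subset E_N$, and let
\[
H^{\ms B}_{\ms A} \;=\; \int_0^{H_{\ms A}}
\mathbf 1\{\xi^N(s)\in\ms B\}\,ds\;.
\]
The mixing conditions of \cite{llm} ask for non-empty sets
$\ms B^y_N\subset\ms E^y_N$ and positive numbers $\varepsilon_N\to0$
such that the following hold for every $y\in S$.

\begin{enumerate}
\item[({\bf M1})] For every $\delta>0$,
\[
\lim_{N\to\infty}\max_{\eta\in\ms E^y_N}
\bb P_\eta\big[H^{\ms E^y_N}_{\ms B^y_N}>\delta\big] \;=\; 0\;.
\]
\item[({\bf M2})] From $\ms B^y_N$, mixing precedes the visit to
$\Delta_N$:
\[
\lim_{N\to\infty}\max_{\zeta\in\ms B^y_N}
\Big\{\bb P_\zeta[H_{\Delta_N}\le\varepsilon_N] \,+\,
\tv{Q^{N,y}_{\varepsilon_N}(\zeta,\cdot)-\mu^y_N}\Big\} \;=\; 0\;.
\]
\end{enumerate}

\begin{proposition}
\label{p2}
Assume {\rm (H1)}, {\rm (H2)}, {\rm (M1)} and {\rm (M2)}. Let $x\in S$,
$\eta^N\in\ms E^x_N$ and $0<t_1<\dots<t_k$. Then the total variation
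distance between the law of $(\xi^N(t_1),\dots,\xi^N(t_k))$ under
$\bb P_{\eta^N}$ and the measure
\begin{equation}
\label{mixture}
\sum_{y_1,\dots,y_k\in S}
\bs P_x\big[\bs X(t_1)=y_1,\dots,\bs X(t_k)=y_k\big]\;
\mu^{y_1}_N\times\cdots\times\mu^{y_k}_N
\end{equation}
tends to $0$ as $N\to\infty$.
\end{proposition}

\begin{remark}
Proposition 2.2 of \cite{llm} reaches this conclusion under two further
hypotheses. The first is that $\mu_N(\Delta_N)/\mu_N(\ms E^y_N)\to0$ for
all $y$. The second is that the chain is reversible, or the wells have
comparable masses, or the traces on the wells satisfy a mixing time
bound. Lemma \ref{l3} below makes both unnecessary. We also do not
need $\mu^y_N$ to be stationary for the reflected chain, and the
probability in (M2) involves $\varepsilon_N$ where \cite{llm} has
$2\varepsilon_N$.

The gain is strict. Take wells $\{1\}$, $\{2\}$ and $\Delta_N=\{0\}$,
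with rate $1$ between the wells, rate $1/N$ from $1$ to $0$, and rate
$1/N^2$ from $0$ to $1$. The law of the trace does not depend on $N$,
$a_N(t)\le t^2/N$, and (M1), (M2) hold with $\ms B^y_N=\{y\}$. Yet
$\mu_N(0)/\mu_N(1)=N$.
\end{remark}

Section \ref{sec3} contains the proof of Proposition \ref{p1}, followed
by a converse. Section \ref{sec4} contains the proof of Proposition
\ref{p2}. No result of \cite{llm} is used.

\section{Convergence of the finite-dimensional distributions}
\label{sec3}

We rely on two textbook facts about random elements of separable metric
spaces \cite[Theorems 3.9 and 2.7]{b}. If $Z_N\to Z$ in law and $W_N$
tends to a constant $w$ in probability, then $(Z_N,W_N)\to(Z,w)$ in
law. If $Z_N\to Z$ in law and the measurable map $h$ is almost surely
continuous at $Z$, then $h(Z_N)\to h(Z)$ in law. They have the
following standard consequence, in which the random times need not be
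stopping times.

\begin{lemma}
\label{l1}
Assume {\rm (H1)}, and let $\eta^N\in\ms E^x_N$. If the random times
$\sigma^j_N\ge0$, $1\le j\le k$, tend to constants $t_j$ in
$\bb P_{\eta^N}$-probability, then $(X^T_N(\sigma^j_N))_{j\le k}$
converges in law to $(\bs X(t_j))_{j\le k}$ under $\bs P_x$.
\end{lemma}

\begin{proof}
If $\omega_n\to\omega$ in $D(\bb R_+,S)$, there are time changes
$\lambda_n$ such that $\lambda_n\to{\rm id}$ and
$\omega_n-\omega\circ\lambda_n\to0$ locally uniformly. Thus
$\omega_n(s_n)\to\omega(s)$ whenever $s_n\to s$ and $\omega$ is
continuous at $s$. Since $\bs X$ is almost surely continuous at each
$t_j$, the two facts above apply to $(X^T_N,\sigma^1_N,\dots,\sigma^k_N)$
and the map $(\omega,s_1,\dots,s_k)\mapsto(\omega(s_j))_{j\le k}$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{p1}}]
Let $t>0$ and $0<\delta<t/3$. For $s\in[2\delta,3\delta]$, distinguish
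whether or not the chain is in $\Delta_N$ at time $t-s$. The Markov
property at that time gives
\[
\bb P_{\eta^N}[\xi^N(t)\in\Delta_N] \;\le\;
\bb P_{\eta^N}[\xi^N(t-s)\in\Delta_N] \;+\; b_N(\delta)\;.
\]
Averaging over $s\in[2\delta,3\delta]$, we get
\begin{equation}
\label{key}
\bb P_{\eta^N}[\xi^N(t)\in\Delta_N] \;\le\;
\frac{a_N(t)}{\delta} \;+\; b_N(\delta)\;.
\end{equation}
Let $N\to\infty$ and then $\delta\to0$. By (H2) and \eqref{short}, the
left-hand side tends to $0$. For $t=0$ it is equal to $0$.

Hence, by \eqref{clock}, with probability tending to one,
\[
\big(X_N(t_1),\dots,X_N(t_k)\big) \;=\;
\big(X^T_N(T_N(t_1)),\dots,X^T_N(T_N(t_k))\big)\;.
\]
By (H2), $T_N(t_j)\to t_j$ in probability. By Lemma \ref{l1}, the
right-hand side therefore converges in law to
$(\bs X(t_1),\dots,\bs X(t_k))$.
\end{proof}

\subsection{Necessity of the assumption \eqref{short}}
The same averaging gives a converse.

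\begin{lemma}
\label{l2}
If the conclusion of Proposition \ref{p1} holds with $k=1$, for all
$x$, $\eta^N$ and $t_1$, then {\rm (H2)} and \eqref{short} hold.
\end{lemma}

\begin{proof}
Let $u_N(s)=\max_{\eta\in\ms E_N}\bb P_\eta[\xi^N(s)\in\Delta_N]$. As
$\bs X$ never takes the value $0$, the hypothesis, applied to a
maximizing configuration in each well, shows that $u_N(s)\to0$ for
every $s$. By the Markov property, $u_N(s)\le u_N(s-r)+u_N(r)$ for
$0\le r\le s$. Averaging over $r$ yields
$u_N(s)\le(2/s)\int_0^s u_N(r)\,dr$. Thus
\[
a_N(t)\;\le\;\int_0^t u_N(r)\,dr\;, \qquad
b_N(\delta)\;\le\;\frac1\delta\int_0^{3\delta}u_N(r)\,dr\;,
\]
and both integrals vanish as $N\to\infty$ by dominated convergence.
\end{proof}

\section{Convergence of the state}
\label{sec4}

As in \cite[Section 4]{llm}, we wait for the chain to reach
$\ms B^y_N$ and then couple it with the reflected chain. The new
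ingredient is Lemma \ref{l3}, proved at the end of the section, which
shows that the law then stays close to $\mu^y_N$.

\begin{proof}[{\bf Proof of Proposition \ref{p2}}]
Fix $t>0$. By (H2), (M1) and a diagonal argument, there is a sequence
$\delta_N\to0$, with $\delta_N\ge\varepsilon_N$, so slow that
\begin{equation}
\label{slow}
\frac{a_N(t)}{\delta_N}\;\to\;0\;, \qquad
\max_{y\in S}\max_{\eta\in\ms E^y_N}
\bb P_\eta\big[H^{\ms E^y_N}_{\ms B^y_N}>\delta_N/2\big]\;\to\;0\;.
\end{equation}
Take $N$ large enough for $6\delta_N\le t$. In Steps 1 and 2, $y\in S$
is fixed, and the terms $o(1)$ are uniform in $\eta\in\ms E^y_N$, in
$\zeta\in\ms B^y_N$, and in the indicated ranges of times.

\head{Step 1: Reaching $\ms B^y_N$.} Let $\tau$ be the hitting time of
$\ms E_N\setminus\ms E^y_N$, and let $\sigma_N=T_N(\tau\wedge6\delta_N)$,
so that $\sigma_N\to0$. If $\tau\le6\delta_N$, then
$X^T_N(\sigma_N)\ne y$ by \eqref{clock}. Lemma \ref{l1}, applied to
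initial configurations which maximize the probability of this event,
gives
\begin{equation}
\label{other}
\bb P_\eta[\tau\le6\delta_N] \;=\; o(1)\;.
\end{equation}
Consequently,
\begin{equation}
\label{out}
\frac1{\delta_N}\int_0^{6\delta_N}
\bb P_\eta[\xi^N(r)\notin\ms E^y_N]\,dr \;\le\;
\frac{a_N(t)}{\delta_N} \,+\, 6\,\bb P_\eta[\tau\le6\delta_N]
\;=\; o(1)\;.
\end{equation}
If $H_{\ms B^y_N}>\delta_N$, then either
$H^{\ms E^y_N}_{\ms B^y_N}>\delta_N/2$, or the chain spends at least
half of $[0,\delta_N]$ outside $\ms E^y_N$. By \eqref{slow},
\eqref{out} and Markov's inequality,
\begin{equation}
\label{hit}
\bb P_\eta[H_{\ms B^y_N}>\delta_N] \;=\; o(1)\;.
\end{equation}

\head{Step 2: Local equilibrium.} Starting from $\zeta\in\ms B^y_N$,
the chain and the reflected chain can be coupled so as to agree before
time $H_{\Delta_N}\wedge\tau$. By (M2) and \eqref{other},
$\tv{Q^N_{\varepsilon_N}(\zeta,\cdot)-\mu^y_N}=o(1)$. Hence, for
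$\delta_N\le r\le3\delta_N$,
\[
\tv{Q^N_r(\zeta,\cdot)-\mu^y_N} \;\le\;
\tv{Q^N_{\varepsilon_N}(\zeta,\cdot)-\mu^y_N} \,+\,
\tv{\mu^y_NQ^N_{r-\varepsilon_N}-\mu^y_N} \;=\; o(1)\;,
\]
where the last norm is estimated by Lemma \ref{l3}, with $u=3\delta_N$,
and by \eqref{out}. The strong Markov property at $H_{\ms B^y_N}$ and
\eqref{hit} now give
\begin{equation}
\label{local}
\tv{Q^N_s(\eta,\cdot)-\mu^y_N} \;=\; o(1)\;, \qquad
2\delta_N\le s\le3\delta_N\;.
\end{equation}

\head{Step 3: One time.} Define a Markov kernel on $\ms E_N$ by
\[
K^N_t(\eta,\cdot) \;=\; \sum_{y\in S}\bs P_x[\bs X(t)=y]\,\mu^y_N\;,
\qquad \eta\in\ms E^x_N\;,\quad x\in S\;.
\]
Let $\eta^N\in\ms E^x_N$. The average of
$\bb P_{\eta^N}[\xi^N(t-s)\in\Delta_N]$ over $s\in[2\delta_N,3\delta_N]$
is at most $a_N(t)/\delta_N$. We may therefore choose $s_N$ in this
interval such that $\bb P_{\eta^N}[\xi^N(t-s_N)\in\Delta_N]\to0$. By
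(H2), $T_N(t-s_N)\to t$ in probability, so that \eqref{clock} and Lemma
\ref{l1} yield
\[
\bb P_{\eta^N}[X_N(t-s_N)=y] \;\to\; \bs P_x[\bs X(t)=y]\;,
\qquad y\in S\;.
\]
In the identity
\[
Q^N_t(\eta^N,\cdot) \;=\; \sum_{\eta\in E_N}
\bb P_{\eta^N}[\xi^N(t-s_N)=\eta]\; Q^N_{s_N}(\eta,\cdot)\;,
\]
the terms with $\eta\in\Delta_N$ have total mass $o(1)$. For
$\eta\in\ms E^y_N$, \eqref{local} allows us to replace
$Q^N_{s_N}(\eta,\cdot)$ by $\mu^y_N$. As $x$ and $\eta^N$ are arbitrary,
we conclude that, for every $t>0$,
\[
\gamma_N(t) \;:=\; \max_{\eta\in\ms E_N}
\tv{Q^N_t(\eta,\cdot)-K^N_t(\eta,\cdot)} \;\to\; 0\;.
\]

\head{Step 4: Several times.} Put $t_0=0$. The measure \eqref{mixture}
is the law of $k$ successive steps from $\eta^N$ with the kernels
$K^N_{t_j-t_{j-1}}$, and these steps stay in $\ms E_N$. The law of
$(\xi^N(t_j))_{j\le k}$ is obtained in the same way from the kernels
$Q^N_{t_j-t_{j-1}}$. Couple each step optimally for as long as the two
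sequences agree. They then differ with probability at most
$\sum_{j=1}^k\gamma_N(t_j-t_{j-1})$, which tends to $0$.
\end{proof}

The remaining lemma uses nothing but the stationarity of $\mu_N$. Its
starting point, the domination of $\mu^y_NQ^N_s$ by $\mu^y_N$ on the
well, also appears in the proof of \cite[Lemma 4.1]{llm}.

\begin{lemma}
\label{l3}
For all $N\ge1$, $y\in S$ and $u>0$,
\[
\sup_{0\le s\le u}\tv{\mu^y_NQ^N_s-\mu^y_N} \;\le\;
\frac2u\int_0^{2u}\bb P_{\mu^y_N}[\xi^N(r)\notin\ms E^y_N]\,dr\;.
\]
\end{lemma}

\begin{proof}
Let $f(s)=\tv{\mu^y_NQ^N_s-\mu^y_N}$. Since
$\mu^y_N\le\mu_N/\mu_N(\ms E^y_N)$ and $\mu_N$ is stationary, we have
$\mu^y_NQ^N_s\le\mu_N/\mu_N(\ms E^y_N)$. Thus $\mu^y_NQ^N_s\le\mu^y_N$ on
$\ms E^y_N$, while $\mu^y_N$ vanishes elsewhere. It follows that
\[
f(s) \;=\; \sum_{\eta\in E_N}
\big(\mu^y_NQ^N_s(\eta)-\mu^y_N(\eta)\big)^+
\;=\; \bb P_{\mu^y_N}[\xi^N(s)\notin\ms E^y_N]\;.
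\]
By the triangle inequality and contraction, for all $r\ge0$,
\[
f(s) \;\le\; \tv{(\mu^y_N-\mu^y_NQ^N_r)\,Q^N_s} \,+\, f(r+s)
\;\le\; f(r)+f(r+s)\;.
\]
Averaging over $r\in[0,u]$ gives the assertion.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bl} J. Beltr\'an, C. Landim: Tunneling and metastability of
continuous time Markov chains. J. Stat. Phys. {\bf 140}, 1065--1114
(2010).

\bibitem{b} P. Billingsley: \emph{Convergence of Probability Measures},
2nd edition. Wiley, New York, 1999.

\bibitem{bh} A. Bovier, F. den Hollander: \emph{Metastability: A
Potential-Theoretic Approach}. Springer, 2015.

\bibitem{kl1} S. Kim, J. Lee: Sharp mixing time asymptotics of Glauber
dynamics for the Curie--Weiss--Potts model at low temperatures.
arXiv:2602.19545 (2026).

\bibitem{kl2} S. Kim, J. Lee: Metastability of interacting stochastic
systems with countably many metastable states: beyond positive
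recurrence. arXiv:2609.02331 (2026).

\bibitem{l} C. Landim: Metastable Markov chains. Probab. Surv.
{\bf 16}, 143--227 (2019).

\bibitem{llm} C. Landim, M. Loulakis, M. Mourragui: Metastable Markov
chains: from the convergence of the trace to the convergence of the
finite-dimensional distributions. Electron. J. Probab. {\bf 23}, 1--34
(2018). arXiv:1703.09481.

\bibitem{lms} C. Landim, D. Marcondes, I. Seo: A resolvent approach to
metastability. J. Eur. Math. Soc. {\bf 27}, 1563--1618 (2025).

\bibitem{ov} E. Olivieri, M. E. Vares: \emph{Large Deviations and
Metastability}. Cambridge University Press, 2005.

\end{thebibliography}

\end{document}
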